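\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cla1}{Claim 1}
\newtheorem*{cla2}{Claim 2}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\slt}{\mathcal{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\walk}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Connectivity in Hobby-McKenzie varieties]
{A short proof of the connectivity theorem for Hobby-McKenzie varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gyenizse, Mar\'oti and Z\'adori proved that a variety is Hobby-McKenzie exactly when, in each of its compatible reflexive digraphs, any two vertices of a strong component are joined by a symmetric path. They also gave four other equivalent conditions.

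We give a short direct proof of their whole theorem. It considers a shortest closed walk violating the conclusion and a minimal set of coordinates of a Hobby-McKenzie term. It needs neither Ol\v s\'ak terms nor any result on digraphs in Taylor varieties.
\end{abstract}

\keywords{reflexive digraph; variety; Hobby-McKenzie term; polymorphism; connectivity}

\maketitle

\section{Introduction}

This article concerns the way in which the identities of a variety restrict the directed cycles of its compatible digraphs. We begin with the notions needed to state the result. Full definitions are in Section 2.

Two vertices of a reflexive digraph are {\em weakly} equivalent if they are joined by a path whose edges may point either way. They are {\em strongly} equivalent if each can be reached from the other by a directed path, and {\em extremely} equivalent if they are joined by a path of double edges. The {\em radical} equivalence is obtained by collapsing the extreme components repeatedly. These equivalences form a chain:
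\begin{equation}\label{chain}
\text{extreme}\ \subseteq\ \text{radical}\ \subseteq\ \text{strong}\ \subseteq\ \text{weak}.
\end{equation}

Several Maltsev conditions can be recognized by the collapse of a part of this chain. By a result of Hagemann and Mitschke \cite{HaM}, the weak and strong equivalences of compatible reflexive digraphs agree in $n$-permutable varieties. Mar\'oti and Z\'adori \cite[Theorem 2.9]{MZ} showed that the strong and extreme equivalences agree for finite reflexive digraphs with Gumm polymorphisms. Gyenizse, Mar\'oti and Z\'adori characterized the Taylor varieties by the equality of the strong and radical equivalences \cite{GMZ2}; we quote this result from \cite[Theorem 1.1]{GMZ}. The same authors then settled the Hobby-McKenzie case.

\begin{theorem}[\cite{GMZ}, part of Theorem 3.5]\label{intro}
The following conditions on a variety $\var V$ are equivalent.
\begin{enumerate}
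\item $\var V$ is Hobby-McKenzie.
\item The radical and extreme equivalences agree in every compatible reflexive digraph in $\var V$.
\item The strong and extreme equivalences agree in every compatible reflexive digraph in $\var V$.
\end{enumerate}
\end{theorem}

The difficult implication is $(1)\Rightarrow(3)$. Its proof in \cite{GMZ}, the only earlier one we know of, has four stages. A retraction argument in a free algebra deals with a certain three-element digraph $\rel D$. Ol\v s\'ak's theorem \cite{O} extends the result to a four-element digraph. An induction on the lengths of symmetric paths then gives (2). Finally, the theorem of \cite{GMZ2} on Taylor varieties leads from (2) to (3).

We replace all four stages by one argument, Lemma \ref{key}, which takes place in the given digraph and treats cycles of all lengths at once. On a shortest counterexample cycle, we consider the sets of coordinates that control the value of a Hobby-McKenzie polymorphism up to extreme equivalence. A computation with four elements shows that every nonempty such set can be made smaller. So the empty set controls the value, and the cycle lies in one extreme component after all. The only outside result used in our proof of the main theorem is the classical description of Hobby-McKenzie varieties by a term.

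We borrow two ideas from \cite{GMZ}. The first is to write an element $w$ as $t(w,\dots,w)$ and walk back to $w$ coordinatewise, as in Claims 2 and 4 of Lemma 3.1 there. The second is that of major subsets, which are shown in Proposition 2.2 there to form a filter for each idempotent polymorphism of $\rel D$. Our contribution is to define major subsets relative to a shortest counterexample in an arbitrary digraph, and to prove an intersection property for them. The easy converse implications use $\rel D$ and freely generated digraphs, as in \cite{GMZ}, but without retractions.

Section 2 contains the definitions and two elementary propositions. In Section 3 we prove Lemma \ref{key}, deduce the theorem with all six of its conditions (Theorem \ref{main}), and recover its corollary on $n$-permutability. Section 4 contains closing remarks.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. A term $t$ of a variety $\var V$ is {\em idempotent} if $t(x,\dots,x)=x$ holds in $\var V$. The idempotent terms, with the identities that $\var V$ satisfies for them, define the {\em full idempotent reduct} $\var V_{\Id}$. Let $\slt$ be the variety of semilattices. We say that $\var V_{\Id}$ {\em interprets} in $\slt$ if the idempotent terms of $\var V$ can be replaced by semilattice terms of the same arities so that all identities of $\var V_{\Id}$ become identities of $\slt$. The variety $\var V$ is {\em Hobby-McKenzie} if this cannot be done.

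An idempotent $n$-ary term $t$ is a {\em Hobby-McKenzie term} if, for each nonempty $I\subseteq[n]$, it satisfies an identity
\begin{equation}\label{hm}
t(x_1,\dots,x_n)=t(y_1,\dots,y_n)
\end{equation}
in two variables $x$ and $y$ such that $x_j=x$ for all $j\in I$, and $y_j=y$ for some $j\in I$. This is the form used in \cite{BGMZ}. A term with the triangular system of identities displayed in \cite{GMZ} has this property: take the identity with index $\max I$.

\begin{theorem}[\cite{HM}, cf. Lemma 9.5; see also \cite{BGMZ}, Section 2]\label{term}
A variety is Hobby-McKenzie if and only if it has a Hobby-McKenzie term.
\end{theorem}

Digraphs may be infinite. A digraph is {\em reflexive} if it has a loop at every vertex. A {\em polymorphism} of a digraph $\rel G$ is an operation on its vertex set $G$ that preserves the edge relation. It is a {\em Hobby-McKenzie polymorphism} if it is idempotent and satisfies identities as in \eqref{hm}. We call $\rel G$ {\em compatible} in $\var V$ if $G$ carries an algebra of $\var V$ whose operations are polymorphisms of $\rel G$.

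Let $\rel G$ be reflexive. All walks are directed, and $a\walk{k}b$ means that there is a walk of length $k$ from $a$ to $b$. A {\em symmetric path} is a sequence of vertices in which consecutive members are joined by edges in both directions. Loops allow us to lengthen walks and symmetric paths at will. We write $a\sim b$ if a symmetric path joins $a$ and $b$, and call $\sim$ the {\em extreme equivalence}. The {\em strong equivalence} relates two vertices if they lie on a common closed walk. The {\em weak equivalence} is the equivalence generated by the edges. The blocks of each equivalence are called its {\em components}. A digraph is {\em extremely connected} if it has just one extreme component.

For an equivalence $\mu$ on $G$, the quotient $\rel G/\mu$ has an edge from one block to another if $\rel G$ has an edge from a member of the first to a member of the second. Let $\nu_0$ be $\sim$, and let $\nu_{i+1}$ be the preimage in $G$ of the extreme equivalence of $\rel G/\nu_i$. The {\em radical equivalence} is $\bigcup_i\nu_i$.

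\begin{proposition}\label{basic}
In a reflexive digraph, the inclusions \eqref{chain} hold, and every polymorphism preserves $\sim$ and each relation $\walk{k}$.
\end{proposition}

\begin{proof}
Only the middle inclusion needs an argument. The strong equivalence contains $\nu_0$. If it contains $\nu_i$, then two $\nu_i$-blocks joined by edges in both directions lie in the same strong component, so it contains $\nu_{i+1}$.

For the second assertion, apply the polymorphism step by step to the given walks or symmetric paths. In the latter case, first add loops to make their lengths equal.
\end{proof}

Let $\rel P$ be a finite reflexive digraph with edges $(p_1,q_1),\dots,(p_r,q_r)$, and put $\bar p=(p_1,\dots,p_r)$ and $\bar q=(q_1,\dots,q_r)$. The digraph $\rel F_{\var V}(\rel P)$ {\em freely generated by $\rel P$ in $\var V$} has as vertices the elements of the free algebra of $\var V$ over $P$. Its edges are the pairs $(f(\bar p),f(\bar q))$, where $f$ is an $r$-ary term. It is reflexive and compatible in $\var V$.

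Regard the vertices of $\rel P$ as variables, and let $a,b\in P$. Then $a\sim b$ in $\rel F_{\var V}(\rel P)$ if and only if, for some $k\geq1$, there are $r$-ary terms $s_1,t_1,\dots,s_k,t_k$ for which $\var V$ satisfies
\begin{equation}\label{path}
\begin{gathered}
t_1(\bar p)=a,\qquad t_k(\bar q)=b,\qquad t_i(\bar p)=t_{i-1}(\bar q)\quad(1<i\leq k),\\
t_i(\bar p)=s_i(\bar q),\qquad s_i(\bar p)=t_i(\bar q)\quad(1\leq i\leq k).
\end{gathered}
\end{equation}
Indeed, $t_i$ gives the $i$-th edge of a symmetric path, and $s_i$ gives its reverse.

Let $\rel C_n$ be the reflexive directed cycle of length $n$. Following \cite{GMZ}, let $\rel D$ be the digraph on $\{0,1,2\}$ in which all pairs except $(0,2)$ and $(2,1)$ are edges. Thus $0\leftrightarrow1\to2\to0$, and $\{2\}$ is an extreme component of $\rel D$.

\begin{proposition}\label{converse}
Let $\varphi\colon\rel P\to\rel D$ be an edge-preserving map with $\varphi(a)=1$ and $\varphi(b)=2$. If $a\sim b$ in $\rel F_{\var V}(\rel P)$, then $\var V$ is Hobby-McKenzie.
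\end{proposition}

\begin{proof}
First note that $\min$ is a polymorphism of $\rel D$. Let $u\to v$ and $u'\to v'$. If $\min(v,v')=2$, then $u,u'\in\{1,2\}$, so $\min(u,u')\neq0$. If $\min(u,u')=2$, then $v,v'\in\{0,2\}$, so $\min(v,v')\neq1$.

Take terms satisfying \eqref{path}. Identifying all variables shows that they are idempotent. If $\var V_{\Id}$ interpreted in $\slt$, some semilattice terms would therefore satisfy \eqref{path}. Evaluating them in $(D;\min)$ at the assignment $\varphi$ would give a symmetric path from $1$ to $2$ in $\rel D$, and there is none.
\end{proof}

\section{Main results}

The following lemma contains the substance of the theorem.

\begin{lemma}\label{key}
If a reflexive digraph $\rel G$ has a Hobby-McKenzie polymorphism, then every closed walk of $\rel G$ lies in a single extreme component.
\end{lemma}

\begin{proof}
Let $t$ be an $n$-ary Hobby-McKenzie polymorphism. Suppose that some closed walk is not contained in an extreme component, and choose such a walk of least length $m$. Clearly $m\geq3$. Its vertices are distinct, since otherwise it would split into two shorter closed walks with a common vertex. Name them by the elements of $\mathbb Z_m$, so that $u\to u+1$ for all $u$. Going along the cycle and adding loops, we see that
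\begin{equation}\label{reach}
u\walk{m-2}v\quad\text{for all $u,v\in\mathbb Z_m$ with $v\neq u-1$.}
\end{equation}

\begin{cla1}
Let $a_j,b_j\in G$ for $j\in[n]$, and let $w=t(a_1,\dots,a_n)$. If $w\walk{m-2}b_j\to a_j$ for all $j$, then $w\sim t(b_1,\dots,b_n)$.
\end{cla1}

\begin{claimproof}
We have the closed walk
\[
w=t(w,\dots,w)\walk{m-2}t(b_1,\dots,b_n)\to t(a_1,\dots,a_n)=w.
\]
Its length is $m-1$, so it lies in one extreme component.
\end{claimproof}

Call $u,v\in\mathbb Z_m$ {\em neighbors} if $v=u\pm1$. Call a set $I\subseteq[n]$ {\em major} if $t(z)\sim u$ whenever $u,v$ are neighbors and $z\in\{u,v\}^n$ is equal to $u$ on $I$. For $J\subseteq[n]$, let $t_J(u,v)$ be the value of $t$ at the tuple that is $u$ on $J$ and $v$ elsewhere.

\begin{cla2}
If $I$ is major and $t_J(u,v)\sim u$ for all neighbors $u,v$, then $I\cap J$ is major.
\end{cla2}

\begin{claimproof}
Let $u,v$ be neighbors, and let $z\in\{u,v\}^n$ be equal to $u$ on $I\cap J$. We must show that $t(z)\sim u$. Reversing all edges of $\rel G$ does not change the polymorphisms, the relation $\sim$, the minimality of our cycle, or its pairs of neighbors. So, after a reversal if necessary and a renumbering of the cycle, we may assume that $u=0$ and $v=1$.

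For $j\in[n]$, put
\[
a_j=\begin{cases}
0&\text{if $j\in J$ and $z_j=0$,}\\
1&\text{if $j\notin J$,}\\
2&\text{if $j\in J$ and $z_j=1$.}
\end{cases}
\]
Define an idempotent ternary polymorphism $s$ and a vertex $w$ by
\[
s(x_0,x_1,x_2)=t(x_{a_1},\dots,x_{a_n}),\qquad w=s(0,1,2)=t(a_1,\dots,a_n).
\]
Then the following hold:
\[
\begin{array}{l@{\qquad\quad}l}
w\walk{m-2}s(0,-1,0)\to0, & s(0,-1,0)\sim0,\\[2pt]
w\walk{m-2}s(0,1,0)\to1,  & s(0,1,0)\sim0,\\[2pt]
w\walk{m-2}s(1,1,0)\to1,  & s(1,1,0)\sim1,\\[2pt]
w\walk{m-2}s(1,1,2)\to2,  & s(1,1,2)\sim1.
\end{array}
\]
The walks from $w=s(0,1,2)$ exist by \eqref{reach}: in each row the first argument is not $-1$ (here we use $m\geq3$), the second is not $0$, and the third is not $1$. The single edges exist because $s$ is an idempotent polymorphism. The first two equivalences hold because $s(0,\pm1,0)=t_J(0,\pm1)$. The last two hold because $I$ is major and $a_j\neq2$ for all $j\in I$.

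Now let $z'\in\{0,1\}^n$ be any tuple that agrees with $z$ on $J$. For each $j$, the pair $(a_j,z'_j)$ is one of $(0,0)$, $(1,0)$, $(1,1)$ and $(2,1)$. The corresponding row above provides a vertex $b_j$ with
\[
w\walk{m-2}b_j\to a_j\quad\text{and}\quad b_j\sim z'_j.
\]
By Claim 1 and Proposition \ref{basic},
\[
w\sim t(b_1,\dots,b_n)\sim t(z').
\]
Apply this to $z$ itself, and to the tuple $z''$ that agrees with $z$ on $J$ and is $0$ elsewhere. As $z''$ is $0$ on the major set $I$, we obtain $t(z)\sim w\sim t(z'')\sim0$.
\end{claimproof}

By idempotence $[n]$ is major, so there is a minimal major set $I$. It is nonempty, for otherwise $u+1=t(u+1,\dots,u+1)\sim u$ for all $u$, contrary to the choice of the cycle. Take the identity \eqref{hm} for $I$, and let $J=\{j\colon y_j=x\}$. Then $I\not\subseteq J$. Substitute any neighbors $u,v$ for $x,y$ in this identity. The right side becomes $t_J(u,v)$, and the left side is extremely equivalent to $u$ because $I$ is major. By Claim 2, the proper subset $I\cap J$ of $I$ is major, a contradiction.
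\end{proof}

We can now prove the theorem of Gyenizse, Mar\'oti and Z\'adori in full.

\begin{theorem}[\cite{GMZ}, Theorem 3.5]\label{main}
The following conditions on a variety $\var V$ are equivalent.
\begin{enumerate}
\item $\var V$ is Hobby-McKenzie.
\item The radical and extreme equivalences agree in every compatible reflexive digraph in $\var V$.
\item The strong and extreme equivalences agree in every compatible reflexive digraph in $\var V$.
\item For every $n\geq1$, the weak component of $\rel F_{\var V}(\rel C_n)$ containing the generators is extremely connected.
\item The weak component of $\rel F_{\var V}(\rel C_3)$ containing the generators is extremely connected.
\item For some $k\geq1$, there are $6$-ary terms $s_1,t_1,\dots,s_k,t_k$ for which $\var V$ satisfies
\begin{align*}
t_1(x,x,y,y,z,z)&=x,\\
t_i(x,x,y,y,z,z)&=s_i(x,y,y,z,z,x)&&(1\leq i\leq k),\\
s_i(x,x,y,y,z,z)&=t_i(x,y,y,z,z,x)&&(1\leq i\leq k),\\
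t_i(x,x,y,y,z,z)&=t_{i-1}(x,y,y,z,z,x)&&(1<i\leq k),\\
t_k(x,y,y,z,z,x)&=y.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(3)$ follows from Theorem \ref{term} and Lemma \ref{key}, and $(3)\Rightarrow(2)$ follows from \eqref{chain}.

For $(2)\Rightarrow(1)$, note that $0\leftrightarrow1\to2\to0$ in $\rel F_{\var V}(\rel D)$. So the extreme components of $1$ and $2$ are joined by edges in both directions, and $(1,2)\in\nu_1$. By (2) we have $1\sim2$, and Proposition \ref{converse} applies to the identity map of $\rel D$.

For $(3)\Rightarrow(4)$, consider an edge $f(\bar p)\to f(\bar q)$ of $\rel F_{\var V}(\rel C_n)$. Since $q_j\walk{n}p_j$ in $\rel C_n$ for all $j$, we have $f(\bar q)\walk{n}f(\bar p)$. Hence the weak components of $\rel F_{\var V}(\rel C_n)$ are strong components, and by (3) they are extremely connected. The implication $(4)\Rightarrow(5)$ is trivial.

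Finally, write $\rel C_3$ as $x\to y\to z\to x$, and list its edges so that $\bar p=(x,x,y,y,z,z)$ and $\bar q=(x,y,y,z,z,x)$. By \eqref{path}, condition (6) says precisely that $x\sim y$ in $\rel F_{\var V}(\rel C_3)$. This gives $(5)\Rightarrow(6)$. It also gives $(6)\Rightarrow(1)$, by Proposition \ref{converse} applied to the map $x\mapsto1$, $y\mapsto2$, $z\mapsto0$.
\end{proof}

For the corollary we use the theorem of Hagemann and Mitschke \cite{HaM}: for $n\geq2$, a variety is congruence $n$-permutable if and only if $a\to b$ implies $b\walk{n-1}a$ in all of its compatible reflexive digraphs.

\begin{corollary}[\cite{GMZ}, Corollary 3.6]
The following conditions on a variety $\var V$ are equivalent, where (2)--(4) refer to all compatible reflexive digraphs in $\var V$.
\begin{enumerate}
\item $\var V$ is $n$-permutable for some $n$.
\item The weak and strong equivalences agree.
\item The weak and radical equivalences agree.
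\item The weak and extreme equivalences agree.
\end{enumerate}
\end{corollary}

\begin{proof}
The quoted theorem gives $(1)\Rightarrow(2)$, and \eqref{chain} gives $(4)\Rightarrow(3)\Rightarrow(2)$. Assume (2), and let $\rel P$ be the reflexive digraph on $\{x,y\}$ whose only other edge is $x\to y$. Then $y\walk{k}x$ in $\rel F_{\var V}(\rel P)$ for some $k\geq1$. Evaluating the terms of this walk at an edge $a\to b$ of any compatible reflexive digraph gives $b\walk{k}a$, so (1) holds.

As in Proposition \ref{converse}, the walk is expressed by identities between idempotent terms. No semilattice terms satisfy these identities, because $\min$ preserves the order of $\{0,1\}$, and this order has no walk from $1$ to $0$. So $\var V$ is Hobby-McKenzie, and (4) follows from (2) and Theorem \ref{main}.
\end{proof}

\section{Conclusion}

All six conditions of the theorem have been shown equivalent, with no finiteness assumption on the digraphs and no idempotence assumption on the variety. The hard direction rests on two observations. Idempotence produces closed walks one step shorter than a minimal counterexample, and these walks let us intersect major sets of coordinates.

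The identities \eqref{hm} enter only in the last paragraph of the proof of Lemma \ref{key}, where equality of the two sides could be weakened to extreme equivalence. So the lemma holds for every reflexive digraph with an idempotent polymorphism that satisfies these identities modulo $\sim$. The characterization of Taylor varieties in \cite{GMZ2} is neither used nor reproved here.

\end{document}
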